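\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Normal Subgroups in Relative Rank One]{On Normal Subgroups of Reductive Groups of Relative Rank One over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sandwich classification of normal subgroups of isotropic reductive groups over commutative rings is known in relative rank at least two, and is false in general in rank one. We prove it in rank one, for classical and exceptional types alike, under one elementary condition on the units of the ring. The condition bounds neither the Krull dimension nor the stable rank. It holds for rings of stable rank one containing a field with more than nine elements, for Banach algebras, for rings of smooth, real analytic and holomorphic functions, and for $A((t))$ with $A$ any commutative algebra over a field. A uniform version of the condition also gives the standard commutator formula. Over $k[x]((t))$ that formula fails, although the classification holds.
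\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $R$ be a commutative ring with unity, and let $G$ be a reductive group scheme over $R$ whose geometric fibres have irreducible root systems. A cocharacter $\lambda\colon \mathbb G_m\to G$ determines opposite parabolic subgroups $P=LU$ and $P^-=LV$, where $L$ is the centralizer of $\lambda$ and $U,V$ are the unipotent radicals. The \emph{elementary subgroup} is
\[
E(R)=\langle U(R),V(R)\rangle .
\]
For an ideal $J$ of $R$, let $U(J)$ and $V(J)$ be the kernels of reduction modulo $J$ on $U(R)$ and $V(R)$. The \emph{elementary congruence subgroup} $E(R,J)$ is the normal closure of $U(J)$ and $V(J)$ in $E(R)$. The \emph{full congruence subgroup} $C(R,J)$ consists of the elements of $G(R)$ whose reduction modulo $J$ lies in the centre of the group scheme $G$.

We say that the \emph{sandwich classification} holds if for every subgroup $H$ of $G(R)$ normalized by $E(R)$ there is a unique ideal $J$ with
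\[
E(R,J)\subset H\subset C(R,J).
\]
Over a field this is a classical theorem, and it is valid in every positive relative rank.

\begin{thm}[J. Tits \cite{Tits}; see also {\cite[6.2]{BT}}]\label{thm:Tits}
Let $R=k$ be a field with at least four elements, let $G$ be semisimple and let $\lambda$ be nontrivial. Then a subgroup of $G(k)$ normalized by $E(k)$ is central or contains $E(k)$.
\end{thm}

Over rings, the general theorem requires rank at least two.

\begin{thm}[A. Stavrova, A. Stepanov \cite{SS}]\label{thm:SS}
Suppose that the derived group of $G$ contains $\mathbb G_m^2$, that the structure constants of the absolute root system are invertible in $R$, and that $P$ is a proper parabolic subgroup. Then the sandwich classification holds.
\end{thm}

For Chevalley groups this is due to L. N. Vaserstein \cite{V86}. S. M. Garge and D. H. Makadiya \cite{GM} proved the classification and the commutator formulas for twisted Chevalley groups of types ${}^2A_n\ (n\ge3)$, ${}^2D_n$, ${}^2E_6$ and ${}^3D_4$. Recently L. Danilevich \cite{Dan} treated odd orthogonal groups without inverting $2$. All these results assume rank at least two, and the type ${}^2A_2$ is excluded from \cite{GM} for this reason.

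In rank one the classification fails for $\SL_2(\mathbb Z)$ and $\SL_2(k[x])$. The positive results known to us fall into three families.
\begin{itemize}
\item Groups of $2\times2$ matrices. D. Costa and G. Keller \cite{CK88, CK91} treated $\SL_2$ over rings of stable rank one and over arithmetic rings with infinitely many units. P. Menal and Vaserstein \cite{MV90, MV91, V90} treated $\mathrm{GL}_2$ over several classes of associative rings, including Banach algebras.
\item Classical groups over local rings and rings close to them, beginning with W. Klingenberg \cite{Kl1, Kl2}.
\item Arithmetic groups, through the congruence subgroup problem \cite{Se70, Ra}.
\end{itemize}

The aim of this paper is a theorem for rank one groups of all types, over rings of any dimension. We need two definitions. Let $\g=\bigoplus_i\g_i$ be the Lie algebra of the adjoint group $G^{\mathrm{ad}}$, graded by the weights of $\lambda$.

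\begin{defn}
We call $(G,\lambda)$ an \emph{isotropic pair of height $d\geq 1$} if the largest weight of $\lambda$ equals $d$ on every fibre of $\g$, and there is an element $n\in E(R)$ with $n\lambda n^{-1}=\lambda^{-1}$.
\end{defn}

Every isotropic group over a field gives a pair of height $2$, and so do its base changes (Proposition~\ref{prop:pairs}). We impose the restriction on structure constants from Theorem~\ref{thm:SS}, with $A_1$ counted as $C_1$:
\begin{enumerate}
\item[\textbf{(S)}] $2\in R^*$ if some fibre of $G$ has type $A_1$, $B_\ell$, $C_\ell$, $F_4$ or $G_2$, and $3\in R^*$ if some fibre has type $G_2$.
\end{enumerate}

\begin{defn}
A unit $c\in R^*$ is \emph{admissible} (for the height $d$) if $c^{2j}-1\in R^*$ for $1\le j\le 2d$. The ring $R$ satisfies \textbf{(U$_d$)} if for every $f\in R$ there are an admissible $c$ and an element $r\in R$ such that
\[
1+(c-1)f+rf^2(1-f)\in R^*.
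\]
It satisfies (U$_d$) \emph{uniformly} if $c$ can be chosen independently of $f$.
\end{defn}

Our main results are the following.

\begin{thm}[Main Theorem 1]\label{main1}
Let $(G,\lambda)$ be an isotropic pair of height $d$ over $R$, and assume \textup{(S)} and \textup{(U$_d$)}. If $H$ is a subgroup of $G(R)$ normalized by $E(R)$, then there is a unique ideal $J$ of $R$ such that
\[
E(R,J)\subset H\subset C(R,J).
\]
\end{thm}

\begin{thm}[Main Theorem 2]\label{main2}
In the setting of Theorem~\ref{main1}, assume that \textup{(U$_d$)} holds uniformly. Let $N(R)$ be the normalizer of $E(R)$ in $G(R)$. Then, for every ideal $J$,
\[
[E(R),\,N(R)\cap C(R,J)]=E(R,J).
\]
Consequently, a subgroup $H$ of $N(R)$ is normalized by $E(R)$ if and only if $E(R,J)\subset H\subset C(R,J)$ for some ideal $J$. In particular, this describes all normal subgroups of $E(R)$.
\end{thm}

Stable rank one asks that every unimodular pair $(a,b)$ admit a unit of the form $a+rb$. Condition (U$_d$) asks this only for a one-parameter family of pairs, and it holds for many more rings.

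\begin{thm}\label{thm:rings}
The following rings satisfy \textup{(U$_d$)}, uniformly in cases \textup{(a)--(c)}.
\begin{enumerate}[(a)]
\item Rings of stable rank one that contain an admissible unit. Such a unit exists if $R$ contains a field with more than $4d+1$ elements.
\item Real and complex Banach algebras, and the rings of all continuous, smooth, real analytic or holomorphic functions on a space or manifold of the corresponding kind.
\item $\mathbb R$-algebras in which $1+a^2$ is invertible for every $a$, such as rings of regular functions on real algebraic sets.
\item Topological rings that contain a field, have an open group of units, and contain a unit $t$ with $t^m\to0$. Examples are the Banach algebras over any complete nontrivially valued field and, for an arbitrary algebra $A$ over a field, the ring $A((t))$ and the localization of $A[t]$ at all monic polynomials.
\end{enumerate}
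\end{thm}

For instance, Theorem~\ref{main1} applies to every absolutely simple real group of real rank one over the ring of real analytic functions on any manifold. It applies to the loop groups $G(A((t)))$ of all isotropic exceptional groups over a field of characteristic $\neq 2,3$. It also covers the twisted Chevalley groups of type ${}^2A_2$ attached to quadratic \'etale extensions of the rings above, when $2$ is invertible. To our knowledge, the theorem is new in each of the cases (a)--(d) outside the three families listed earlier. It also has an effective form, in which the number of conjugates needed is bounded independently of the ring (Theorem~\ref{thm:bounded}).

The usual proofs rest either on a Gauss decomposition or on the standard commutator formula, which allows one to pass to a quotient ring. Neither is available here. Indeed, Example~\ref{ex:loop} shows that the commutator formula is false for $\SL_2(k[x]((t)))$, although Theorem~\ref{main1} applies to this group. We use instead a double coset identity (Lemma~\ref{lem:key}). For $\SL_2$ this identity goes back to J.-P. Serre \cite{Se70} and Vaserstein \cite{V72}, who used units congruent to $1$ modulo a matrix entry, and M. S. Raghunathan \cite{Ra} used the same idea for arithmetic groups of rank one. We derive it from the generic element of $G$, following Stepanov \cite{St}. The new point is that the identity does two jobs. It determines the level of $H$ up to radical, and it lifts unipotent elements from a quotient ring. What remains is a problem about square-zero ideals, which is solved in the Lie algebra.

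We do not claim that (U$_d$) is necessary, or that $E(R)$ is normal in $G(R)$. Our method does not decide the case of Laurent polynomial rings over infinite fields. We also do not treat ramified twists, which are allowed in \cite{GM} and do not give reductive group schemes.

The paper is organized as follows. Sections~\ref{sec:pairs} and~\ref{sec:rings} contain the facts we need about the groups and the rings, including the proof of Theorem~\ref{thm:rings}. Section~\ref{sec:cell} proves the double coset identity. Section~\ref{sec:main} deduces Theorem~\ref{main1} from three propositions, which are proved in Sections~\ref{sec:p1}, \ref{sec:p2} and~\ref{sec:p3}. Section~\ref{sec:comm} proves Theorem~\ref{main2}. The appendix gives two applications and two examples.

\section{Isotropic Pairs}\label{sec:pairs}

All rings are commutative with unity, and $[x,y]=xyx^{-1}y^{-1}$. From now on $(G,\lambda)$ is an isotropic pair of height $d$ over $R$, and $n\in E(R)$ is a fixed element inverting $\lambda$. Conjugation by $n$ interchanges $U$ and $V$. Our general references are \cite{SGA, Con}.

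\subsection{The Level}

The adjoint representation is a closed immersion of $G^{\mathrm{ad}}$ into $\mathrm{GL}(\g)$. Hence
\[
C(R,J)=\{g\in G(R)\mid \Ad(g)-1\in J\cdot\End(\g)\}.
\]
The \emph{level} $J(H)$ of a subset $H\subset G(R)$ is the smallest ideal $J$ with $H\subset C(R,J)$. The level $J(h)$ of one element is generated by the values at $\Ad(h)-1$ of a finite generating set of the dual of $\End(\g)$. So $J(h)$ is finitely generated, and $J(H)=\sum_{h\in H}J(h)$.

\subsection{The Unipotent Radicals}\label{ssec:filt}

Put $\uu=\bigoplus_{i>0}\g_i$ and $\vv=\bigoplus_{i<0}\g_i$. The map $G\to G^{\mathrm{ad}}$ identifies $U$ and $V$ with the corresponding subgroups of $G^{\mathrm{ad}}$. There is a filtration
\[
U=U_1\supset U_2\supset\dots\supset U_{d+1}=1
\]
by normal subgroups of $P$. After a splitting extension, $U_i$ is the product of the root subgroups of weight at least $i$. We use the following standard facts (cf.\ \cite[Exp.~XXVI, 2.1]{SGA} and \cite[\S6]{SS}). They follow from the split case by descent, since torsors under vector groups over affine schemes are trivial.

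\begin{enumerate}[(F1)]
\item The quotient $U_i/U_{i+1}$ is the vector group of $\g_i$. On it $U$ acts trivially and $\lambda(a)$ acts by $a^i$. We call the image of $w\in U_i(R)$ in $\g_i$ its \emph{leading term}; it may be zero.
\item As a scheme, $U$ is isomorphic to the vector bundle $\uu$. For every ideal $J$, the map $U(R)\to U(R/J)$ is onto and $U_i(J)/U_{i+1}(J)=J\g_i$.
\item If $w\in U_i(R)$ has leading term $\xi$, then $\Ad(w)-1-\ad\xi$ maps $\g_j$ into $\bigoplus_{l>i+j}\g_l$.
\item The same statements hold for $V$. The last term of its filtration is a vector group $\{y(\eta)\mid\eta\in\g_{-d}\}$, and
\[
\Ad y(t\eta)=1+t\ad\eta+t^2D_\eta\qquad(t\in R),
\]
where $D_\eta$ is an operator of degree $-2d$ that does not depend on $t$.
\end{enumerate}
In particular, $E(R)\to E(R/J)$ is onto.

\begin{lemma}\label{lem:basic}
Let $J$ be an ideal of $R$.
\begin{enumerate}[(a)]
\item Let $A$ be a subgroup of $U(J)$. If for each $i$ the leading terms of the elements of $A\cap U_i(R)$ exhaust $J\g_i$, then $A=U(J)$.
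\item For any family of ideals $J_\nu$, the groups $U(J_\nu)$ generate $U(\sum J_\nu)$.
\item If $c$ is admissible, the commutators $[\lambda(c^2),w]$ with $w\in U(J)$ generate $U(J)$. The same holds for $V(J)$.
\item The groups $U(J)$ and $E(R,J)$ have level $J$.
\item For every unit $a$ we have $\lambda(a^2)\in E(R)$. If $a\equiv1\pmod J$, then $\lambda(a^2)\in E(R,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (F2) by descending induction on $i$, and it implies (b). It also implies (c): if $w\in U_i(J)$ has leading term $\xi$, then $[\lambda(c^2),w]$ has leading term $(c^{2i}-1)\xi$.

For (d), note that $E(R,J)\subset C(R,J)$. If $U(J)\subset C(R,J')$, then $U(J)\subset U(J')$, so $J\g_d\subset J'\g_d$. The projective module $\g_d$ has no zero fibre, so $J\subset J'$.

For (e), we have $\lambda(a^2)=[\lambda(a),n]$, and $\lambda(a)$ normalizes $E(R)$ and $E(R,J)$. If $a\equiv1\pmod J$, then $[\lambda(a),U(R)]\subset U(J)$ and $[\lambda(a),V(R)]\subset V(J)$. So $\lambda(a)$ acts trivially on $E(R)/E(R,J)$, and $[\lambda(a),n]\in E(R,J)$.
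\end{proof}

\subsection{Examples of Pairs}

\begin{prop}\label{prop:pairs}
Let $K$ be a field, or more generally a semilocal ring with connected spectrum. Let $G$ be a reductive $K$-group with irreducible absolute root system that has a proper parabolic subgroup. Then there is a cocharacter $\lambda$ such that $(G_R,\lambda)$ is an isotropic pair of height $2$ for every $K$-algebra $R$.
\end{prop}

\begin{proof}
Let $S$ be a maximal split torus. By \cite[Exp.~XXVI, 7.4]{SGA}, the nonzero weights of $S$ on $\g$ form a root system, possibly non-reduced. Its coroots are cocharacters of $S$, and its reflections are induced by elements of $G(K)$ normalizing $S$. Let $\alpha$ be a root of maximal length and put $\lambda=\alpha^\vee$. The weights of $\lambda$ lie in $\{0,\pm1,\pm2\}$, and $2$ occurs.

Let $n'\in G(K)$ induce the reflection in $\alpha$. The Gauss decomposition \cite[Exp.~XXVI, 5.2]{SGA} gives $n'=nl$ with $n\in E(K)$ and $l\in L(K)$. Since $l$ centralizes $\lambda$, the element $n$ inverts $\lambda$.
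\end{proof}

If $G$ has rank one over $K$, then $P$ is a minimal parabolic $K$-subgroup. In higher rank, $E(R)$ is the usual elementary subgroup, which does not depend on $P$ \cite{PS}.

There are also pairs that need not come from a semilocal ring. One is $\SL_2(A)$ for an Azumaya algebra $A$, with $\lambda(t)=\operatorname{diag}(t,t^{-1})$. Another is the quasi-split group $\mathrm{SU}_3$ of a quadratic \'etale $R$-algebra, when $2\in R^*$. This is the twisted Chevalley group of type ${}^2A_2$. Here $\lambda(t)=\operatorname{diag}(t,1,t^{-1})$, and $n$ can be taken to be the antidiagonal element $w_{[\alpha]}(1,1/2)$ of \cite[\S3.4]{GM}.

\subsection{The Lie Algebra}

Let $\mathcal A$ be the $R$-subalgebra of $\End(\g)$ generated by the projections $\mathrm{pr}_i\colon\g\to\g_i$ and the operators $\ad\xi$ with $\xi\in\uu\oplus\vv$.

\begin{lemma}\label{lem:Lie}
Assume \textup{(S)}, and let $M$ be an $R$-module.
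\begin{enumerate}[(a)]
\item If $X\in\g\otimes M$ and $[\uu,X]=0$, then $X\in\g_d\otimes M$. If also $[\vv,X]=0$, then $X=0$.
\item If $X\in\g_d\otimes M$ and $[\g_{-d},X]=0$, then $X=0$.
\item For $i,j\ne0$ we have $\mathrm{pr}_j\,\mathcal A\,\mathrm{pr}_i=\Hom_R(\g_i,\g_j)$.
\item An automorphism of the Lie algebra $\g$ that fixes $\uu\oplus\vv$ pointwise is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $R=M=k$ be an algebraically closed field, and choose a maximal torus $T$ of $G^{\mathrm{ad}}$ containing the image of $\lambda$. Let $\g'\subset\g$ be the image of the Lie algebra of the simply connected cover. It is a $T$-stable ideal containing all root spaces. Under (S) it is a simple Lie algebra \cite[2.6]{Ste}.

The centralizer of $\g'$ in $\g$ is $T$-stable and contains no root space. So it consists of elements of $\operatorname{Lie}(T)$ killed by all roots, and it is zero because the group is adjoint. It follows that every nonzero ideal of $\g$ contains $\g'$. In particular, $\uu\oplus\vv$ generates $\g'$, since the subalgebra it generates is a nonzero ideal of $\g$ contained in $\g'$.

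The centralizer of $\uu$ is graded. Let $0\neq X\in\g_i$ belong to it. By the Poincar\'e--Birkhoff--Witt theorem, the ideal generated by $X$ lies in $\bigoplus_{j\le i}\g_j$. It contains $\g_d$, so $i=d$. The same argument applies to $\vv$, and (a) follows.

The subspace of $\g_d$ centralizing $\g_{-d}$ is $T$-stable. If it is nonzero, it contains a root vector $e_\alpha$, and $[e_\alpha,e_{-\alpha}]=0$. Then $\langle\beta,\alpha^\vee\rangle=0$ in $k$ for all roots $\beta$. Taking $\beta=\alpha$ shows that $\operatorname{char}k=2$. By (S), the root system is then simply laced of rank at least two, so some $\beta$ has $\langle\beta,\alpha^\vee\rangle=1$. This contradiction proves (b).

The algebra $\mathcal A$ acts irreducibly on $\g'$. By Burnside's theorem it induces all of $\End(\g')$, which gives (c).

Now let $R$ be arbitrary. Parts (a) and (b) assert that certain maps between finitely generated projective modules remain injective after tensoring with $M$. These maps are injective on all geometric fibres, so they are split injective. Part (c) follows from the case of fields by Nakayama's lemma.

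For (d), let $\varphi$ be the automorphism, and take $Z\in\g_0$ and $\xi\in\uu\oplus\vv$. Then $[Z,\xi]\in\uu\oplus\vv$, so $[\varphi Z,\xi]=\varphi[Z,\xi]=[Z,\xi]$. By (a), $\varphi Z=Z$.
\end{proof}

\section{Some Remarks on the Condition (U$_d$)}\label{sec:rings}

Condition (U$_d$) passes to quotient rings and to arbitrary direct products. We use it only through the next lemma.

\begin{lemma}\label{lem:units}
Assume that $R$ satisfies \textup{(U$_d$)}, and let $f\in R$.
\begin{enumerate}[(a)]
\item If $I$ is an ideal and $f\equiv1\pmod I$, then there are an admissible $c$ and a unit $u$ with $u\equiv1\pmod f$ and $u\equiv c\pmod I$. In the uniform case, $c$ does not depend on $f$ and $I$.
\item If $\p$ is a prime ideal and $f\notin\p$, then there is a unit $u\equiv1\pmod f$ with $u^{2j}-1\notin\p$ for $1\le j\le2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), take the unit $u=1+(c-1)f+rf^2(1-f)$.

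For (b), choose a maximal ideal $\m\supset\p$. If $f\notin\m$, some multiple of $f$ is congruent to $1$ modulo $\m$, and (a) applies with $I=\m$.

Suppose $f\in\m$. Applying (U$_d$) to $f^s$ for $s\ge1$ gives units $u_s=1+f^se_s$. Here $e_s\equiv c_s-1\pmod \m$ for an admissible $c_s$, so $e_s\notin\m$. In the local domain $(R/\p)_\m$ the element $f$ is a nonzero non-unit. Hence the ideals $(u_s-1)=(f^s)$ of this domain are distinct, and the $u_s$ are distinct modulo $\p$. A domain has only finitely many roots of unity of order at most $4d$, so some $u_s$ has the required property.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:rings}.}
(a) Fix an admissible $c$. The element $1+(c-1)f$ is congruent to $1$ modulo $f$ and to $c$ modulo $1-f$. So it forms a unimodular pair with $f^2(1-f)$, and stable rank one supplies $r$. A field with more than $4d+1$ elements contains a nonzero element of multiplicative order greater than $4d$, and such an element is admissible.

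\smallskip
(b) Take $c=2$ and $\psi(z)=\exp(z+(\log2-1)z^2)$. Then $\psi(0)=\psi'(0)=1$ and $\psi(1)=2$. Hence
\[
\psi(z)=1+z+z^2(1-z)\rho(z)
\]
for an entire function $\rho$ with real coefficients. In each of the listed rings we can substitute $f$ for $z$, and $\psi(f)$ is a unit.

\smallskip
(c) Take $c=2$ and $r=1-f$. The polynomial $1+z+z^2(1-z)^2$ has no real zero. This is clear for $z\ge-1/2$, and for $z\le-1/2$ we have $z^2(1-z)^2>|z|$. So it is a nonzero constant times a product of polynomials $1+(\alpha z+\beta)^2$ with $\alpha,\beta\in\mathbb R$, and its value at $f$ is a unit.

\smallskip
(d) Take $c=1+t^m$ and $r=0$. Both $c$ and $1+(c-1)f=1+t^mf$ tend to $1$, so they are units for large $m$. Over the prime field write $(1+z)^{2j}-1=z^eq(z)$ with $q(0)\ne0$. Then $c^{2j}-1=t^{me}q(t^m)$ is a unit for large $m$, because $q(t^m)\to q(0)$.

For a Banach algebra, take for $t$ a scalar with $0<|t|<1$. For $A((t))$, use the topology in which the sets $t^mA[[t]]$ form a basis of neighbourhoods of $0$. The localization of $A[t]$ at the monic polynomials is given the topology induced from $A((t^{-1}))$, and $t^{-1}$ plays the role of $t$. Its unit group is open, since $1+p/q$ is a unit when $q$ is monic and $\deg p<\deg q$. \qed

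\section{The Big Cell}\label{sec:cell}

Multiplication $V\times L\times U\to G$ is an open immersion. Denote its image by $\Omega$. For a point $g$ of $G$, let $\Delta(g)$ be the determinant of the composite
\[
\uu\xrightarrow{\ \Ad(g)\ }\g\longrightarrow\g/(\vv\oplus\g_0)=\uu .
\]
This defines an element $\Delta$ of the coordinate ring $B=R[G]$. It takes the value $1$ on $U$ and on the centre of $G$.

\begin{lemma}\label{lem:cell}
The open subscheme $\Omega$ is the locus where $\Delta$ is invertible, and $\Delta$ is not a zero divisor in $B$.
\end{lemma}

\begin{proof}
The first assertion can be checked on geometric points. Multiplying $g$ by $P^-$ on the left or by $P$ on the right multiplies $\Delta(g)$ by a unit. So $\Delta$ does not vanish on $\Omega=P^-P$. For the converse, the Bruhat decomposition lets us assume that $g$ normalizes a maximal torus of $L$. If $\Delta(g)\ne0$, then $g$ permutes the root spaces in $\uu$. Thus $g$ normalizes $U$, and $g\in P$.

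The scheme $G$ is smooth over $R$ with integral fibres, and $\Delta$ is nonzero on each fibre. This gives the second assertion \cite[11.3.7]{EGA}.
\end{proof}

\begin{lemma}\label{lem:key}
There is an integer $\kappa\geq 1$ with the following property. If $g\in G(R)$, and $a\in R^*$ satisfies $a\equiv1\pmod{\Delta(g)^\kappa}$, then
\[
\lambda(a)\,g\,\lambda(a)^{-1}=v\,g\,w
\]
for some $v\in V(R)$ and $w\in U(R)$.
\end{lemma}

\begin{proof}
Let $\gamma\in G(B)$ be the generic element. Over $B_\Delta$ we can write $\gamma=v_0l_0w_0$, with factors in $V$, $L$ and $U$. Over $B_\Delta[z^{\pm1}]$ put
\[
v(z)=\lambda(z)v_0\lambda(z)^{-1}v_0^{-1},\qquad w(z)=w_0^{-1}\lambda(z)w_0\lambda(z)^{-1}.
\]
Since $\lambda(z)$ commutes with $l_0$,
\begin{equation}\label{eq:generic}
\lambda(z)\,\gamma\,\lambda(z)^{-1}=v(z)\,\gamma\,w(z).
\end{equation}

Choose finitely many generators of the $R$-algebras $R[V]$ and $R[U]$ that vanish at the identity. Since $v(1)=w(1)=1$, the values of these generators at $v(z)$ and $w(z)$ lie in $(z-1)B_\Delta[z^{\pm1}]$. Hence they lie in $(z-1)\Delta^{-\kappa}B[z^{\pm1}]$ for some $\kappa\ge1$.

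Let $B'=B[T,(1+\Delta^\kappa T)^{-1}]$, with $T$ a variable. By Lemma~\ref{lem:cell}, $B'$ embeds in $B'_\Delta$. Substitute $z=1+\Delta^\kappa T$. The values of all the generators then lie in $B'$. So $v(z)\in V(B')$ and $w(z)\in U(B')$, and \eqref{eq:generic} holds in $G(B')$.

Finally, write $a=1+\Delta(g)^\kappa t$ with $t\in R$. Apply the $R$-algebra homomorphism $B'\to R$ that sends $\gamma$ to $g$ and $T$ to $t$.
\end{proof}

Note that $g$ is not required to lie in $\Omega(R)$.

\section{Proof of Theorem~\ref{main1}}\label{sec:main}

In the following three propositions, $G$ is adjoint and $H$ is a subgroup of $G(R)$ normalized by $E(R)$. Thus $C(R,J)$ is the kernel of reduction modulo $J$. By Lemma~\ref{lem:basic}(b), there is a largest ideal $I(H)$ with $U(I(H))\subset H$. Conjugating by $n$ shows that $V(I(H))\subset H$ as well.

\begin{prop}\label{prop:rad}
Assume \textup{(U$_d$)}. Then $J(H)$ is contained in the radical of $I(H)$.
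\end{prop}

\begin{prop}\label{prop:nil}
Assume \textup{(S)}, and assume that $R$ contains an admissible unit. If $H\ne1$ and $J(H)$ is nilpotent, then $I(H)\ne0$.
\end{prop}

\begin{prop}\label{prop:lift}
Assume \textup{(U$_d$)}. Let $I\subset K$ be ideals such that $U(I)\subset H$ and the image of $H$ in $G(R/I)$ contains $U(K/I)$. Then $U(K)\subset H$.
\end{prop}

These are proved in Sections~\ref{sec:p1}, \ref{sec:p2} and~\ref{sec:p3}. Only the second one needs a restriction on the structure constants.

\medskip
\noindent\textit{Proof of Theorem~\ref{main1}.}
If $E(R,J)\subset H\subset C(R,J)$, then $J=J(H)$ by Lemma~\ref{lem:basic}(d). This proves uniqueness. For existence, put $J=J(H)$. It suffices to show that $U(J)\subset H$, since $H$ is normalized by $E(R)$ and $V(J)=nU(J)n^{-1}$.

\smallskip
\noindent\textbf{Case A. $G$ is adjoint, and $H$ is generated by the $E(R)$-conjugates of one element $h$.} Then $J=J(h)$ is finitely generated. Put $I=I(H)$, and let $\bar H$ be the image of $H$ in $G(R/I)$. This group is normalized by $E(R/I)$. By Proposition~\ref{prop:rad}, some power of $J$ lies in $I$, so the level of $\bar H$ is nilpotent.

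Suppose $\bar H\ne1$. Proposition~\ref{prop:nil}, applied over $R/I$, gives an ideal $K\supsetneq I$ with $U(K/I)\subset\bar H$. Then $U(K)\subset H$ by Proposition~\ref{prop:lift}, contrary to the maximality of $I$. Hence $\bar H=1$. This means that $J\subset I$, so $U(J)\subset H$.

\smallskip
\noindent\textbf{Case B. $G$ is adjoint.} By Case A, $U(J(h))\subset H$ for every $h\in H$. Now apply Lemma~\ref{lem:basic}(b).

\smallskip
\noindent\textbf{Case C. $G$ is arbitrary.} The image of $H$ in $G^{\mathrm{ad}}(R)$ has level $J$ and is normalized by the elementary subgroup. By Case B, for each $w\in U(J)$ there is a central $z\in G(R)$ with $zw\in H$. Let $c$ be admissible. Since $\lambda(c^2)\in E(R)$, we get
\[
[\lambda(c^2),w]=[\lambda(c^2),zw]\in H.
\]
By Lemma~\ref{lem:basic}(c), $U(J)\subset H$. \qed

\section{Proof of Proposition~\ref{prop:rad}}\label{sec:p1}

Let $\p$ be a prime ideal with $J(H)\not\subset\p$. We must show that $I(H)\not\subset\p$.

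\begin{lemma}\label{lem:generic}
There is an element $h\in H$ with $\Delta(n^{-1}h)\notin\p$.
\end{lemma}

\begin{proof}
The image $\bar H$ of $H$ in $G(R/\p)$ is nontrivial and is normalized by $E(R/\p)$.

Suppose that $R/\p$ is finite. Then it is a field containing an admissible unit, so it has at least four elements. The centre of the adjoint group is trivial. By Theorem~\ref{thm:Tits}, $\bar H$ contains the image of $n$. Choose $h\in H$ with $h\equiv n\pmod \p$.

Suppose that $R/\p$ is infinite, and let $F$ be an algebraic closure of its field of fractions. By (F2), the groups $U(R/\p)$ and $V(R/\p)$ are Zariski dense in $U(F)$ and $V(F)$. The latter groups generate $G(F)$. So the Zariski closure of $\bar H$ is a nontrivial normal subgroup of the simple group $G(F)$, and it is therefore all of $G(F)$. In particular, $\bar H$ meets the nonempty open set $n\Omega(F)$.
\end{proof}

Fix such an $h$. By Lemma~\ref{lem:units}(b), there is a unit $u\equiv1\pmod{\Delta(n^{-1}h)^\kappa}$ such that
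\[
b=\prod_{i=1}^d(u^{4i}-1)\notin\p .
\]
Put $a=u^2$, so that $\lambda(a)\in E(R)$. Lemma~\ref{lem:key} gives $v\in V(R)$ and $w\in U(R)$ with
\[
\lambda(a)\,n^{-1}h\,\lambda(a)^{-1}=v\,n^{-1}h\,w .
\]
The group $H$ is normal in $H\cdot E(R)$. Read the last equation in the quotient, and use $\lambda(a)n^{-1}=n^{-1}\lambda(a)^{-1}$. We obtain
\[
\lambda(a)^{-2}\equiv(nvn^{-1})\,w\pmod H .
\]
Since $nvn^{-1}\in U(R)$, it follows that $H$ contains an element
\[
q\in\lambda(u^4)\,U(R).
\]

We now prove by descending induction on $i$ that
\begin{equation}\label{eq:desc}
U_i(b^{\,d-i+1}R)\subset H\qquad(1\le i\le d+1).
\end{equation}
This is trivial for $i=d+1$. Let $i\le d$, and let $z\in U_i(b^{\,d-i+1}R)$ have leading term $b^{\,d-i+1}\xi$. Write $b=(u^{4i}-1)b'$, and choose $x\in U_i(b^{\,d-i}R)$ with leading term $b^{\,d-i}b'\xi$.

The commutator $[q,x]$ lies in $H$ and in $U_i(b^{\,d-i}R)$. By (F1) it has the same leading term as $z$. Hence
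\[
z^{-1}[q,x]\in U_{i+1}(b^{\,d-i}R)\subset H,
\]
and so $z\in H$. This proves \eqref{eq:desc}. For $i=1$ it shows that $b^d\in I(H)$, while $b^d\notin\p$. \qed

\section{Proof of Proposition~\ref{prop:nil}}\label{sec:p2}

Recall that $G$ is adjoint. If $K$ is an ideal with $K^2=0$, then smoothness gives an isomorphism $C(R,K)\cong\g\otimes K$. Under it, conjugation by $G(R)$ becomes the adjoint action, and $U(K)$ corresponds to $\uu\otimes K$. The first lemma reduces the proposition to this situation.

\begin{lemma}\label{lem:square}
Under the hypotheses of Proposition~\ref{prop:nil}, there is an element $h\ne1$ of $H$ with $J(h)^2=0$.
\end{lemma}

\begin{proof}
Take $h_0\ne1$ in $H$ and put $K=J(h_0)$. If $K^2=0$, we are done. Otherwise there is $m\ge2$ with $K^m\ne0$ and $K^{m+1}=0$. Choose $a\in K^{m-1}$ with $aK\ne0$. Then $a^2K\subset K^{2m-1}=0$.

The element $h_0$ is nontrivial over $R'=R/\operatorname{Ann}(a)$. By Lemma~\ref{lem:Lie}(d) over $R'$, there is $\xi$ in $\uu$ or in $\vv$ such that $\Ad(h_0)\xi-\xi$ is nonzero in $\g\otimes R'$. By Lemma~\ref{lem:Lie}(a), its adjoint operator is nonzero over $R'$. As $\End(\g)$ is projective, this means that
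\[
a\cdot\ad(\Ad(h_0)\xi-\xi)\ne0 .
\]

The tensor $\xi\otimes a$ defines a point of $U$ or $V$ over $R/a^2R$ that is trivial modulo $a$. Lift it to $x\in U(R)\cup V(R)$. Then $\Ad(x)=1+a\ad\xi+a^2Z$ for some $Z\in\End(\g)$. Since $a^2K=0$,
\[
\Ad(h_0xh_0^{-1})-\Ad(x)=a\cdot\ad(\Ad(h_0)\xi-\xi).
\]
Thus $h=[h_0,x]$ is a nontrivial element of $H$. Its level lies in $aK\subset K^m$, which has square zero.
\end{proof}

\begin{lemma}\label{lem:module}
Assume \textup{(S)}, and let $c$ be an admissible unit. Let $K$ be an ideal, and let $\mathfrak a$ be a nonzero additive subgroup of $\g\otimes K$ stable under $E(R)$. Then $\uu\otimes K'\subset\mathfrak a$ for some nonzero ideal $K'\subset K$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The group $\mathfrak a$ contains a nonzero element of $\g_d\otimes K$.} Among the nonzero $X\in\mathfrak a$, choose one whose lowest nonzero component $X_j$ has the largest possible degree $j$. Let $i\geq 1$, and let $w\in U_i(R)$ have leading term $\xi$. The element $\Ad(w)X-X$ of $\mathfrak a$ has components only in degrees greater than $j$, so it is zero. By (F3), its component of degree $i+j$ is $[\xi,X_j]$. Hence $[\uu,X_j]=0$, and Lemma~\ref{lem:Lie}(a) gives $j=d$.

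\smallskip
\textbf{Step 2. The group $\mathfrak a$ contains a nonzero $R$-submodule.} Take $X$ as in Step 1. By Lemma~\ref{lem:Lie}(b), there is $\eta\in\g_{-d}$ such that $Y=[\eta,X]\in\g_0\otimes K$ is nonzero. Put $Z=D_\eta X\in\g_{-d}\otimes K$. By (F4),
\begin{equation}\label{eq:quad}
tY+t^2Z=\Ad y(t\eta)X-X\in\mathfrak a\qquad\text{for all }t\in R.
\end{equation}
The operator $\Ad\lambda(c^2)-1$ preserves $\mathfrak a$. It kills $Y$, and it multiplies $Z$ by the unit $b=c^{-2d}-1$. Applying it twice to \eqref{eq:quad} gives $b^2t^2Z\in\mathfrak a$. Replacing $t$ by $bt$ in \eqref{eq:quad} gives $btY+b^2t^2Z\in\mathfrak a$. Hence $btY\in\mathfrak a$ for all $t$, that is, $RY\subset\mathfrak a$.

\smallskip
\textbf{Step 3. Conclusion.} Let $\mathfrak b$ be the sum of all $R$-submodules contained in $\mathfrak a$. It is nonzero and stable under $E(R)$. The operator $\Ad\lambda(c^2)$ acts on $\g_i\otimes K$ by $c^{2i}$. For $-d\le i\le d$ these scalars differ from one another by units. Therefore $\mathfrak b$ is graded.

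Let $X\in\mathfrak b$ be homogeneous of degree $j$, and let $\xi\in\g_i$ with $i\ne0$. By (F3) and its analogue for $V$, the element $[\xi,X]$ is the component of degree $i+j$ of $\Ad(w)X$, for a suitable $w\in U(R)\cup V(R)$. So $[\xi,X]\in\mathfrak b$, and $\mathfrak b$ is an $\mathcal A$-module.

By Step 1 applied to $\mathfrak b$, there is a nonzero $X\in\mathfrak b\cap(\g_d\otimes K)$. Let
\[
K'=\{(\ell\otimes1)X\mid\ell\in\Hom_R(\g_d,R)\}.
\]
This is an ideal contained in $K$, and it is nonzero because $\g_d$ is projective. Let $\xi\in\g_j$ with $j>0$. By Lemma~\ref{lem:Lie}(c), the map $\zeta\mapsto\ell(\zeta)\xi$ from $\g_d$ to $\g_j$ is induced by an element of $\mathcal A$. It sends $X$ to $\xi\otimes(\ell\otimes1)X$. Hence $\uu\otimes K'\subset\mathfrak b$.
\end{proof}

\noindent\textit{Proof of Proposition~\ref{prop:nil}.}
Take $h$ as in Lemma~\ref{lem:square} and put $K=J(h)$. Then $H\cap C(R,K)$ is a nonzero $E(R)$-stable subgroup of $\g\otimes K$. By Lemma~\ref{lem:module}, it contains $U(K')$ for a nonzero ideal $K'$. \qed

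\section{Proof of Proposition~\ref{prop:lift}}\label{sec:p3}

We first show that for each $x\in U(K)$ there is an admissible $c$, possibly depending on $x$, such that
\begin{equation}\label{eq:lift}
x^{-1}\lambda(c^2)\,x\,\lambda(c^2)^{-1}\in H .
\end{equation}
By hypothesis there is $h\in H$ with $h\equiv x\pmod I$. Then $\Delta(h)\equiv1\pmod I$. Lemma~\ref{lem:units}(a) gives an admissible $c$ and a unit $u$ such that
\[
u\equiv1\pmod{\Delta(h)^\kappa},\qquad u\equiv c\pmod I .
\]
By Lemma~\ref{lem:key}, there are $v\in V(R)$ and $w\in U(R)$ with
\begin{equation}\label{eq:vhw}
\lambda(u^2)\,h\,\lambda(u^2)^{-1}=v\,h\,w .
\end{equation}
Reading \eqref{eq:vhw} modulo $H$ gives $vw\in H$. Reading it modulo $I$ gives
\[
\lambda(c^2)\,x\,\lambda(c^2)^{-1}\equiv v\,x\,w\pmod I .
\]
Since $U\cap V=1$, we conclude that
\[
v\in V(I),\qquad w\equiv x^{-1}\lambda(c^2)\,x\,\lambda(c^2)^{-1}\pmod I .
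\]
Now $V(I)=nU(I)n^{-1}\subset H$, so $v\in H$ and hence $w\in H$. As $U(I)\subset H$, this proves \eqref{eq:lift}.

Let $A=H\cap U(K)$. For $1\le i\le d$, let $A_i\subset K\g_i$ be the additive group of leading terms of elements of $A\cap U_i(R)$. Conjugation by $\lambda(a^2)\in E(R)$ shows that $A_i$ is stable under multiplication by $a^{2i}$, for every unit $a$.

Let $\xi\in K\g_i$, and choose $x\in U_i(K)$ with leading term $\xi$. By \eqref{eq:lift}, $b\xi\in A_i$, where $b=c^{2i}-1$ for some admissible $c$. The group $A_i$ is stable under multiplication by $b$. Since $b$ is a unit, it is also stable under multiplication by $b^{-2i}$, and therefore by
\[
b^{-1}=b^{2i-1}\,b^{-2i}.
\]
So $\xi\in A_i$. Thus $A_i=K\g_i$ for all $i$, and $A=U(K)$ by Lemma~\ref{lem:basic}(a). \qed

\section{The Subgroup $E(R,J)$}\label{sec:comm}

In this section $G$ need not be adjoint. We keep the hypotheses of Theorem~\ref{main1}.

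\begin{lemma}\label{lem:normal}
For every ideal $J$, we have $[E(R),E(R,J)]=E(R,J)$, and $E(R,J)$ is normal in $N(R)$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:basic}(c) and (e). Let $g\in N(R)$. The group $gE(R,J)g^{-1}$ is normalized by $E(R)$. It has level $J$, since all full congruence subgroups are normal in $G(R)$. By Theorem~\ref{main1} it contains $E(R,J)$. The same holds for $g^{-1}$, so the two groups are equal.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{main2}.}
Let $c$ be an admissible unit that works for every $f$. Put $M=N(R)\cap C(R,J)$, a normal subgroup of $N(R)$. By Lemma~\ref{lem:normal}, it suffices to show that $M$ and $E(R)$ commute in $N(R)/E(R,J)$.

Let $g\in M$. Then $\Delta(g)\equiv1\pmod J$. By Lemma~\ref{lem:units}(a), there is a unit $u$ with $u\equiv1\pmod{\Delta(g)^\kappa}$ and $u\equiv c\pmod J$. By Lemma~\ref{lem:key},
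\[
\lambda(u^2)\,g\,\lambda(u^2)^{-1}=v\,g\,w,\qquad v\in V(R),\ w\in U(R).
\]
Modulo $J$ the element $g$ is central, so $vw\equiv1\pmod J$. Hence $v\in V(J)$ and $w\in U(J)$. So $g$ commutes with $\lambda(u^2)$ modulo $E(R,J)$. Applying Lemma~\ref{lem:basic}(e) to $u/c$ gives $\lambda(u^2)\equiv\lambda(c^2)$ modulo $E(R,J)$.

Thus $\lambda(c^2)$ centralizes the normal subgroup $M/E(R,J)$, and so do all its conjugates. By Lemma~\ref{lem:basic}(c), its $E(R)$-conjugates generate $E(R)$. This proves the commutator formula.

If $H\subset N(R)$ and $E(R,J)\subset H\subset C(R,J)$, then $[E(R),H]\subset E(R,J)\subset H$. So $H$ is normalized by $E(R)$. The converse is Theorem~\ref{main1}. \qed

\begin{cor}
Under the hypotheses of Theorem~\ref{main1}, the group $C(R,J)$ is the preimage of the centre of the abstract group $G(R/J)$.
\end{cor}

\begin{proof}
Passing to $R/J$, we may assume that $J=0$. Let $J'$ be the level of the centralizer of $E(R)$ in $G(R)$. By Theorem~\ref{main1}, this centralizer contains $E(R,J')$. By Lemma~\ref{lem:normal}, $E(R,J')=1$. Hence $J'=0$.
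\end{proof}

\appendix

\section{Applications and Examples}

Our first application is a rank one counterpart of the bounded expressions for root elements found by R. Preusser \cite{Pr} for classical groups of higher rank. The proof is a standard compactness argument.

\begin{thm}\label{thm:bounded}
Let $(G,\lambda)$ be an isotropic pair of height $d$ over a ring $K$ satisfying \textup{(S)}. There is an integer $m$ with the following property. Let $R$ be any $K$-algebra satisfying \textup{(U$_d$)}, and let $h\in G(R)$. Then every element of $U(J(h))$ is a product of at most $m$ elements $eh^{\pm1}e^{-1}$, where each $e$ is a product of at most $m$ elements of $U(R)\cup V(R)$.
\end{thm}

\begin{proof}
Otherwise, choose a counterexample $(R_m,h_m,w_m)$ for every $m$. The ring $R=\prod_mR_m$ satisfies (U$_d$). Put $h=(h_m)\in G(R)$ and $w=(w_m)\in U(R)$. Levels of single elements are generated by the values of one finite set of functions on $G$. Hence $J(h)=\prod_mJ(h_m)$, and $w\in U(J(h))$.

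By Theorem~\ref{main1}, $w$ is a finite product of $E(R)$-conjugates of $h^{\pm1}$. Projecting this expression to $R_m$ for large $m$ gives a contradiction.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{main1}, the maximal normal subgroups of $E(R)$ are exactly the groups $E(R)\cap C(R,\m)$, where $\m$ is a maximal ideal of $R$.
\end{cor}

\begin{proof}
By Theorem~\ref{main1}, a proper normal subgroup of $E(R)$ has level different from $R$. So it lies in one of these groups. The quotient by $E(R)\cap C(R,\m)$ is the elementary subgroup of $G^{\mathrm{ad}}(R/\m)$, which is simple by Theorem~\ref{thm:Tits}.
\end{proof}

Maximal normal subgroups of groups of smooth maps into a \emph{compact} simple Lie group were determined by P. de la Harpe \cite{dlH}.

We finish with two examples concerning the hypotheses. Let $k$ be a field of characteristic different from $2$, let $A=k[x]$, and let $G=\SL_2$. Write $e_{12}(b)$ and $e_{21}(b)$ for the elementary matrices, and $B$ for the upper triangular subgroup. We use H. Nagao's decomposition \cite[II.1.6]{Trees}
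\[
\SL_2(A)=\SL_2(k)*_{B(k)}B(A).
\]

\begin{ex}
It is well known that admissible units alone do not suffice for Theorem~\ref{main1}. The kernel of
\[
\SL_2(A)\longrightarrow\SL_2(k)*_{B(k)}\bigl(B(A)/e_{12}(kx)\bigr)
\]
contains $e_{12}(x)$ but not $e_{12}(x^2)$. So it lies in no sandwich, although $A$ contains admissible units when $k$ is infinite.
\end{ex}

\begin{ex}\label{ex:loop}
Uniformity cannot be dropped from Theorem~\ref{main2}. Let $R=A((t))$ and $J=x^2R$. Theorem~\ref{main1} applies to $\SL_2(R)$. The element $g=[e_{12}(x),e_{21}(x)]$ lies in $E(R)\cap C(R,J)$, and we claim that
\[
[E(R),g]\not\subset E(R,J).
\]

Put $D=\SL_2(k)*_{B(k)}\bigl(B(A)/e_{12}(x^2A)\bigr)$, and let $\nu\colon\SL_2(A)\to D$ be the natural surjection. It kills every upper or lower triangular matrix congruent to $1$ modulo $x^2$. The element $\nu(g)$ is a reduced word of length eight, so it is not central in $D$.

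Let $\delta=\operatorname{diag}(1,t)$, and put
\[
\Gamma_0=\SL_2(A[[t]]),\qquad \Gamma_1=\delta\Gamma_0\delta^{-1},\qquad \Gamma=\Gamma_0\cap\Gamma_1 .
\]
The group $\SL_2(R)$ acts on the Bruhat--Tits tree of $\SL_2(k(x)((t)))$, and $\Gamma_0$, $\Gamma_1$ are the stabilizers of two adjacent vertices. Each of them is transitive on the edges at its vertex, because $\SL_2(A)$ is transitive on $\mathbb P^1(k(x))$. Hence $\SL_2(R)=\Gamma_0*_\Gamma\Gamma_1$ by \cite[I.4.1]{Trees}.

Define homomorphisms $\varphi_i\colon\Gamma_i\to D\times\SL_2\bigl((A/x^2A)[[t]]\bigr)$ by
\[
\varphi_0(\gamma)=\bigl(\nu(\gamma|_{t=0}),\ \gamma\bmod x^2\bigr),\qquad\varphi_1(\gamma)=\varphi_0(\delta^{-1}\gamma\delta).
\]
For $\gamma\in\Gamma$, both $\gamma$ and $\delta^{-1}\gamma\delta$ are triangular at $t=0$. So the restrictions of $\varphi_0$ and $\varphi_1$ to $\Gamma$ have the same kernel, namely $\{\gamma\in\Gamma\mid\gamma\equiv1\bmod x^2\}$. We obtain a homomorphism
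\[
\Phi\colon\SL_2(R)\longrightarrow\varphi_0(\Gamma_0)*_{\varphi_0(\Gamma)}\varphi_1(\Gamma_1).
\]
It kills $e_{12}(x^2A[[t]])$. The normal closure of this group in $\SL_2(R)$ contains $E(R,J)$, so $\Phi$ kills $E(R,J)$. On the other hand, $\Phi(g)$ does not commute with $\Phi(\SL_2(A))$, since $\nu(g)$ is not central. As $\SL_2(A)\subset E(R)$, the claim follows.
\end{ex}

\end{document}
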